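\documentclass[12pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title{On sumsets of scales and the sticky Furstenberg set problem in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Zhang conjectured that a subset of $\R^n$ containing a $\beta$-dimensional part of a line in every direction has Hausdorff dimension at least $\frac{n-1}{2}+\frac{n+1}{2}\beta$. We prove this for sticky families of lines, for every $n$ and every $\beta\le\frac13$, and we show that the bound is attained in this class. The main tool is a sum-product theorem for vectors. It comes from a version of Kneser's inequality for subspace-valued functions, applied to the set of scales.
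\end{abstract}

\section{Introduction}

The Kakeya conjecture predicts that a subset of $\R^n$ with a unit segment in every direction has dimension $n$. The Furstenberg set problem, posed in the plane by Wolff \cite{W}, replaces the segments by fractals. Throughout, $\dim$ of a set means Hausdorff dimension.

\begin{defn}
Let $0<\beta\le1$. A set $S\subseteq\R^n$ is a \emph{$\beta$-Furstenberg set} if there is a family $\mathcal L$ of lines, with a line in every direction, such that $\dim(S\cap l)\ge\beta$ for all $l\in\mathcal L$. It is \emph{sticky} if $\mathcal L$ can be chosen with packing dimension $n-1$.
\end{defn}

Zhang \cite{Z} extended Wolff's planar construction to $\R^n$ and conjectured that it is optimal.

\begin{conj}[\cite{Z}]\label{conj}
Every $\beta$-Furstenberg set in $\R^n$ has dimension at least $\frac{n-1}{2}+\frac{n+1}{2}\beta$.
\end{conj}

In the plane, the first gain at $\beta=\frac12$ is due to Katz and Tao \cite{KT} and Bourgain \cite{B}. Orponen and Shmerkin \cite{OS} proved the sharp bound for regular families of lines, and Ren and Wang \cite{RW} built on this to settle the case $n=2$. The Kakeya conjecture in $\R^3$ went the same way. Wang and Zahl first treated sticky sets \cite{WZ1}, whose definition we have followed, and then general sets \cite{WZ2}. A proof in $\R^4$ has been announced \cite{O}. The prime field version of Conjecture \ref{conj} was recently proved by Lewko \cite{L} for $n=2$ and by Pham, Shen, Tran and Xue \cite{PSTX} for $n=3$.

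For $n\ge3$ and $\beta<1$ we know of no case of Conjecture \ref{conj} in the literature, even for sticky sets. Counting pairs of points gives the bound $\frac{n-1}{2}+\beta$ (see \cite{He}), which is short of the conjecture by $\frac{n-1}{2}\beta$. The high dimensional estimates in \cite{OS2, CSWZ} concern a different, dual problem about bundles of planes through points. We prove the following.

\begin{thm}[Main Theorem]\label{main}
Let $n\ge2$ and let $S\subseteq\R^n$ be a sticky $\beta$-Furstenberg set. If $0<\beta\le\frac13$, then
\[
\dim S\ge\frac{n-1}{2}+\frac{n+1}{2}\beta,
\]
and this is best possible. If $\frac13<\beta\le1$, then $\dim S\ge\frac{2(n-1)}{3}+\beta$.
\end{thm}

This is not the whole of Conjecture \ref{conj}. We do not remove stickiness, and at the critical exponent $\beta=\frac12$ of \cite{Z} we get $\frac{4n-1}{6}$, while the conjectured value is $\frac{3n-1}{4}$.

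Here is the idea. Suppose that the points on a line branch at scale $2^{-a}$, and that the lines through a point branch at scale $2^{-b}$ along a subspace $B$. Then the slices of $S$ are locally invariant under $B$ at scale $2^{-a-b}$. So the scales at which the slices are full contain a sumset, and Kneser's inequality gains $\beta$ in each direction. The gain can fail in directions where the lines through a point are too numerous or the slices are too thin. When $\beta\le\frac13$ we can remove such directions by passing to a subquotient of $\R^{n-1}$.

Several ingredients have well-known models. The invariance argument is a form of the high entropy method of Einsiedler and Katok \cite{EK}. Attaching a subspace to each scale is in the spirit of Hochman's inverse theorem \cite{Ho}, and local entropy averages go back to \cite{HS}. The passage from sumsets of integers to a compact group is standard (see \cite{G}). Lemma \ref{kneser} adapts the submodularity proof of Kneser's inequality \cite{K} presented by Tao \cite{T}. We do not use any earlier projection or Kakeya theorem.

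Logarithms are in base $2$, and $H$ and $I$ are Shannon entropy and mutual information. For a vector $X$ we write $X_k=\lfloor2^kX\rfloor$. For a subspace $V$ we write $P_V$ for the orthogonal projection with \emph{kernel} $V$. We say that one variable \emph{determines} another if it leaves $O(1)$ possibilities for it.

\section{Upper bounds for sticky sets}

The constructions in \cite{W, Z} use a single lattice at each stage. To make the lines sticky we use many digits instead.

\begin{thm}\label{example}
For $0<\beta<1$ there is a sticky $\beta$-Furstenberg set in $\R^n$ of dimension at most $\frac{n-1}{2}+\frac{n+1}{2}\beta$.
\end{thm}

\begin{proof}
At stage $j$ choose integers $P,Q$, very large in terms of the earlier stages, such that $M=P^2Q$ satisfies $Q=M^{\beta+o(1)}$. Put $k=j^2$, $\rho_j=M^{-j}$ and $\delta_j=\rho_jM^{-k}$. We arrange that $1/\delta_{j-1}$ divides $P$. Expand $y\in[0,1)$ as $\sum_{i\ge1}(a_iP+v_i)M^{-i}$ with $0\le v_i<P$ and $0\le a_i<PQ$, and let $f_j(y)=PQ\sum_{i\le k}v_iM^{-i}$. Let $T_j$ be the closed $M^{-k}$-neighborhood of the points
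\[
Q^{-1}\sum_{0\le l<k}s_lM^{-l}-(PQ)^{-1},\qquad s_l\in\Z,\quad Q\le s_0<2Q,\quad 0\le s_1,\dots,s_{k-1}<Q.
\]
For $s\in T_j$ we have
\begin{equation}\label{digits}
y+sf_j(y)=P\sum_{i\le k}\Big(a_i+\sum_{l<i}s_lv_{i-l}\Big)M^{-i}+O(kM^{-k}),
\end{equation}
and each bracket is an integer in $[0,3kPQ)$. The set $T=\bigcap T_j$ has dimension at least $\beta$ by the mass distribution principle.

Let $f(x)=\sum_j\rho_jf_j(x/\rho_j\bmod1)$. The terms before the $j$th are constant on the grid intervals of length $\delta_{j-1}$. The remaining sum oscillates by $O(\rho_jM^{-i})$ on grid intervals of length $\rho_jM^{-i}$, for $0\le i\le k$. So for $\delta_j\le r\le\delta_{j-1}$ the graph of $f$ is covered by $O(r^{-1-1/j})$ squares of side $r$, and it has box dimension $1$.

Let $f$ act on each coordinate, and consider $\{(s,x+sf(x)):s\in T,\ x\in[0,1)^{n-1}\}$. By \eqref{digits} this set is covered by
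\[
\delta_j^{-o(1)}Q^k(PQ)^{k(n-1)}=\delta_j^{-\beta-(n-1)(1+\beta)/2-o(1)}
\]
cubes of side $\delta_j$. The projective map $(s,y)\mapsto(1/s,y/s)$ sends the line indexed by $x$ to the line with slope $x$ and intercept $f(x)$. Finitely many rotated copies of the image form the required set.
\end{proof}

\section{A sum-product theorem for vectors}

From now on every object is a sequence, and limits are taken along a fixed nonprincipal ultrafilter. Both $x=o(y)$ and $x\ll y$ mean $\lim x/y=0$. An $o(\cdot)$ estimate that holds for every sequence of choices is automatically uniform in the choice. ``Almost every'' refers to the Loeb measure on an ultraproduct of probability spaces, for which Fubini's theorem holds.

\begin{thm}\label{sp}
Let $0<\alpha\le\lambda<1$ and $w\to\infty$. Let $U,Z$ be bounded random vectors in $2^{-w}\Z^d$. Let $F$ and $s_a$ $(0\le a<w)$ be discrete random variables, with $s_a$ real and $|s_a|\le2^{-a}$. Let $a,c$ be uniform in $\{0,\dots,w-1\}$ and independent of everything else, and put $s=s_a$. Assume:
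\begin{enumerate}
\item[(i)] $I(U;Z\mid F)$, $I(s;U,Z\mid F,a)$ and $I(U;(Z+sU)_w\mid F,a,s)$ are $o(w)$.
\item[(ii)] Almost surely, $A_0=\{a:\lim2^as_a\ne0\}$ has density at least $\alpha$ in every interval of positive measure.
\item[(iii)] There is $1\ll\rho\ll w$ such that every random subspace $V$ satisfies
\[
H(Z_{c+\rho}\mid Z_c,(P_VZ)_{c+\rho},F,V,c)\le\lambda\rho\,\E\dim V+o(\rho).
\]
\item[(iv)] $U$ is within $O(2^{-w})$ of an affine subspace $E$ that is a function of $F$, and $H(U_k\mid F)\ge\kappa k-o(w)$ for all $k\le w$.
\end{enumerate}
Then $\kappa\le(\lambda-\alpha)\lim\E\dim E$.
\end{thm}

Roughly, if $Z$ absorbs $sU$ for an $\alpha$-dimensional set of scalars $s$, then along some subspace $Z$ is either full or denser than $U$ by $\alpha$ per dimension. We need three lemmas.

\begin{lem}\label{kneser}
Let $K$ be a compact connected metrizable abelian group with its Haar probability measure, and let $A\subseteq K$ have measure $|A|>0$. Let $B,C$ be measurable maps from $K$ to the subspaces of a space $V\neq0$, with $B(y)\subseteq C(x+y)$ for almost all $(x,y)\in A\times K$. Suppose that $\int\dim(B\cap V')\le\mu\dim V'$ for all subspaces $V'$, with equality for $V'=V$. Then $\int\dim C\ge\min(1,\mu+|A|)\dim V$, provided $\mu>0$.
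\end{lem}

\begin{proof}
Let $C_A(z)$ be the least subspace containing $B(z-x)$ for almost every $x\in A$, and let $f(A)=\int\dim C_A/\dim V$. The function $f$ is monotone and translation invariant, and $f(A)\ge\mu$ if $|A|>0$. Since $C_{A\cup A'}=C_A+C_{A'}$ and $C_{A\cap A'}\subseteq C_A\cap C_{A'}$,
\[
f(A\cup A')+f(A\cap A')\le f(A)+f(A').
\]
For a hyperplane $V'$, the hypothesis gives $|\{B\not\subseteq V'\}|\ge\mu$. Hence $f(A)=1$ whenever $|A|>1-\mu$.

Put $g(x)=\inf_{|A|=x}f(A)$. If $|A|=x$, then $z\mapsto|A\cap(A+z)|$ is continuous with mean $x^2$. By connectedness it takes every value in $[x^2,x]$. Therefore $g(x-\delta)+g(x+\delta)\le2g(x)$ for $0<\delta\le x-x^2$. Being monotone, $g$ is concave on $(0,1)$. As $g\ge\mu$, and $g=1$ on $(1-\mu,1)$, we get $g(x)\ge\min(1,\mu+x)$.
\end{proof}

Let $\mathbb I$ be the ultraproduct of the sets $\{0,\dots,w-1\}$.

\begin{lem}\label{interval}
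Let $\varepsilon,\mu,\alpha\in(0,1)$ with $\mu+\alpha<1$. Let $A\subseteq\mathbb I$ be invariant under $a\mapsto a+1$, up to a null set, and have density at least $\alpha$ in every interval of positive measure. Let $B,C$ be measurable maps from $\mathbb I$ to the subspaces of $\R^d$ such that $B(b)\subseteq C(a+b)$ for almost all $(a,b)$ with $a\in A$, $a+b<w$. Suppose that almost all $B(b)$ lie in a subspace $E$, and that the mean of $\dim B$ on $[0,\varepsilon w)$ exceeds $\mu\dim E$. Then some subspace $V\ne0$ satisfies
\[
\int_{\mathbb I}\dim(C\cap V)\ge(1-\varepsilon)(\mu+\alpha)\dim V.
\]
\end{lem}

\begin{proof}
Embed $\mathbb I$ in the ultraproduct $\mathbb G$ of the groups $\Z/3w\Z$. Outside $\mathbb I$ put $B=0$ and $C=\R^d$. Consider the characters $\chi_k(x)=\lim e^{2\pi ikx/3w}$, with $|k|\le3w/2$. Let $\Gamma$ be the countable group generated by $\chi_1$ and the characters at which $1_A$ has a nonzero Fourier coefficient. By the invariance of $A$, each $\chi_k\in\Gamma$ has $k=o(w)$. So $\Gamma/\langle\chi_1\rangle$ is torsion-free, and its dual $K\subseteq\widehat\Gamma$ is connected. The natural homomorphism $\pi:\mathbb G\to\widehat\Gamma$ preserves measure. It sends $x$ into a coset $K_\theta$ of $K$ labelled by $\theta=\lim x/w\in\R/3\Z$.

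Let $\bar A=\{\E(1_A\mid\pi)>0\}$. It has relative measure at least $\alpha$ in $K_\theta$ for almost all $\theta\in(0,1)$. Let $\bar B$ be the sum of the subspaces in the support of the conditional law of $B$ given $\pi$. Let $\bar C$ be the intersection of those for $C$. By Fourier expansion, $\iint1_A(a)1_X(b)1_Y(a+b)$ does not change when the three functions are replaced by their conditional expectations given $\pi$. This integral vanishes for $X=\{B\in O\}$ and $Y=\{C\in O'\}$, whenever $O,O'$ are open sets of subspaces and no member of $O$ is contained in a member of $O'$. Using a countable base, we conclude that $\bar B(y)\subseteq\bar C(x+y)$ for almost all $(x,y)\in\bar A\times\widehat\Gamma$.

Choose a typical $\theta_0\in(0,\varepsilon)$ with $\int_{K_{\theta_0}}\dim\bar B>\mu\dim E$. Choose $V\neq0$ maximizing $\int_{K_{\theta_0}}\dim(\bar B\cap V)/\dim V$. The maximum exists by upper semicontinuity, and it exceeds $\mu$. Lemma \ref{kneser}, applied to $\bar B\cap V$ and $\bar C\cap V$, gives $\int_{K_\theta}\dim(\bar C\cap V)\ge(\mu+\alpha)\dim V$ for almost all $\theta\in(\varepsilon,1)$. Since $\bar C\circ\pi\subseteq C$ almost everywhere, the lemma follows.
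\end{proof}

Given a measure $\nu$ on $\R^N$, a point $X$ and an invertible matrix $D$, push $\nu$ forward by $y\mapsto D(y-X)$ and normalize so that the unit ball has mass one. If the weak limit is a Radon measure, we call it the \emph{tangent of $\nu$ at $X$ in the frame $D$}. We identify proportional tangents.

\begin{lem}\label{tangent}
Let $\nu,\nu'$ be random discrete probability measures and $D$ a random invertible matrix. Given these, let $X$ have law $\nu$. Suppose that
\[
\E\log\frac1{\nu'\{X\}}=O(w),\qquad\E\log\frac{\nu\{X\}}{\nu'\{X\}}=o(w).
\]
Then almost surely, for almost all $c\in\mathbb I$, the tangents of $\nu$ and $\nu'$ at $X$ in the frame $2^cD$ exist, agree, and have $0$ in their support.
\end{lem}

\begin{proof}
We may take $D$ to be the identity. Fix an integer $M$. The logarithms of the ratios $\nu'(B(X,2^{M-c}))/\nu'(B(X,2^{-M-c}))$ have sum over $c$ at most $2M\log(1/\nu'\{X\})$. So almost everywhere these ratios have finite limits for all $M$. The same holds for $\nu$. This gives the existence and the statement about supports.

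Take a randomly translated dyadic grid. Condition $\nu$ and $\nu'$ on the cube of level $c-M$ containing $X$, and compare the resulting distributions on cubes of level $c+M$. By the chain rule, their expected relative entropies have sum over $c$ at most $2M\cdot o(w)$. By Pinsker's inequality their total variation distance tends to zero almost everywhere. As $M\to\infty$ the rescaled cubes of level $c-M$ almost surely exhaust $\R^N$. Hence the tangents are proportional.
\end{proof}

We also use the elementary fact that if $X$ has law $\nu$, then
\begin{equation}\label{balls}
-\E\log\nu(B(X,R))=H(X_0)+O_R(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{sp}]
Suppose that the conclusion fails. Choose $\mu,\lambda',\varepsilon>0$ with
\[
\kappa>\mu\lim\E\dim E,\qquad\lambda<\lambda'<(1-\varepsilon)(\mu+\alpha),\qquad\mu+\alpha<1.
\]
Tangents see only boundedly many scales at a time, whereas (iii) concerns $\rho\to\infty$ scales. To connect the two we first choose good coordinates.

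\emph{Step 1. The choice of a frame.} Fix a multiple $r$ of $\rho$ with $\rho\ll r\ll w$. Consider pairs $(G,g)$, where $G$ is a discrete random variable and $g$ is a matrix that is a function of $G$, with singular values in $[1,2^r]$. Put
\[
\Delta(G,g)=\sum_{0\le c<w}\big[H(Z_c\mid F,G)-H((g^{-1}Z)_c\mid F,G)\big].
\]
Let $V_i$ be the span of the semiaxes of $gB(0,1)$ that are longer than $2^{i\rho}$. Given $G$, the variable $(g^{-1}Z)_c$ determines $Z_{c-r}$ and each $(P_{V_i}Z)_{c-i\rho}$. So the bracket is at most
\[
\sum_{0\le i<r/\rho}\big[H(Z_{c-i\rho}\mid Z_{c-(i+1)\rho},(P_{V_i}Z)_{c-i\rho},F,V_i)+O(1)\big].
\]
By (iii), $\Delta(G,g)\le\lambda w\,\E\log|\det g|+o(rw)$. Now choose $(G,g)$ for which
\[
J(G,g)=\Delta(G,g)-\lambda'w\,\E\log|\det g|-\sqrt{rw}\,H(G\mid F)
\]
is within $w$ of its supremum. The trivial pair has $J=0$, so
\begin{equation}\label{small}
\E\log|\det g|=o(r),\qquad H(G\mid F)=o(w).
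\end{equation}
In particular (i) and (iv) remain true with $F$ replaced by $F_1=(F,G)$.

\emph{Step 2. Invariance of tangents.} Let $\theta^U_b$ be the tangent at $U$ of the law of $U$ given $F_1$, in the frame $2^bg^{-1}$. Define $\theta^Z_c$ in the same way. Let $B(b)$ be the linear span of the support of $\theta_b^U$, and let $C(c)$ be the closed group of translations preserving $\theta^Z_c$.

Almost every $C(c)$ is a subspace. Indeed, let $\delta(c)\in(0,\infty]$ be the distance from $0$ to the non-identity components of $C(c)$. Then $\delta(c+1)=2\delta(c)$. Since $c\mapsto c+1$ preserves measure, $\delta=\infty$ almost everywhere.

Take typical $a,b$ with $a+b<w$, put $\sigma=\lim2^as_a$, and use the frame $2^bg^{-1}\oplus2^{a+b}g^{-1}$. By the first two estimates in (i) and Lemma \ref{tangent}, the law of $(U,Z)$ given $(F_1,a,s)$ has tangent $\theta^U_b\times\theta^Z_{a+b}$. By the last two estimates in (i), the law of $(U,Z+sU)$ given $(F_1,a,s)$ has a tangent of the form $\theta^U_b\times\theta'$. Rounding at scale $2^{-w}$ does not affect these tangents. The second tangent is the image of the first under the shear $(u,z)\mapsto(u,z+\sigma u)$. So the translate of $\theta^Z_{a+b}$ by $\sigma u$ is the same measure for $\theta^U_b$-almost all $u$. By continuity this holds for all $u$ in the support, which contains $0$. Thus
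\[
B(b)\subseteq C(a+b)\qquad\text{if }a\in A_0.
\]
As $C(c+1)=C(c)$, we may replace $A_0$ here by the shift-invariant set $A=\mathbb I\cap\bigcup_{j\in\Z}(A_0+j)$.

\emph{Step 3. Improving the frame.} Condition the law of $g^{-1}U$ on $F_1$ and on its dyadic cube of level $b$, and rescale. By \eqref{balls}, this cube almost surely has mass comparable to that of a ball of the same scale about the sample point. So the limit measure is carried by a translate of $B(b)$, and its entropy at a fixed level $M$ is at most $M\dim B(b)+O(1)$. Average over $b<\varepsilon w$, use (iv), and let $M\to\infty$. We find that the mean of $\dim B$ on $[0,\varepsilon w)$ has expectation at least $\kappa$. With positive probability this mean exceeds $\mu\dim E$. Almost all $B(b)$ are parallel to $g^{-1}E$, so on that event Lemma \ref{interval} gives $V\ne0$ with
\begin{equation}\label{rich}
\int_{\mathbb I}\dim(C\cap V)\ge(1-\varepsilon)(\mu+\alpha)\dim V.
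\end{equation}

Fix a large integer $M$. Let $D_V$ multiply $V$ by $2^M$ and fix $V^\perp$. If $V'$ is within $2^{-M}$ of $V$, then translation invariance gives
\[
\log\frac{\theta^Z_c(D_{V'}B(0,10))}{\theta^Z_c(B(0,2))}\ge M\dim(C(c)\cap V)-O(1).
\]
Fix a finite $2^{-M}$-net of subspaces. At each sample point choose $V'$ in the net to maximize the mean over $c$ of the left side minus $\lambda'M\dim V'$. Make this choice before passing to the limit, with the logarithms truncated at $2dM$. Reset $V'=0$ if $\log|\det g|>r/2$, which has probability $o(1)$ by \eqref{small}. Then $(G',g')=((G,V'),gD_{V'})$ is an admissible pair.

Since $H(V')=O_M(1)$, conditioning on $V'$ does not change the tangents, by Lemma \ref{tangent}. Hence \eqref{balls} and \eqref{rich} give
\[
\Delta(G',g')-\Delta(G',g)\ge Mw(\lambda'\,\E\dim V'+c_0)-O(w),
\]
where $c_0>0$ and the implied constant do not depend on $M$. Moreover,
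\[
\Delta(G,g)-\Delta(G',g)\le\sum_c\big[I(V';Z_c\mid F_1)-I(V';Z_{c-r}\mid F_1)+O(1)\big]\le rH(V')+O(w).
\]
Therefore $J(G',g')-J(G,g)\ge(c_0M-O(1))w$. For large $M$ this contradicts the choice of $(G,g)$.
\end{proof}

\section{Proof of the main theorem}

Put $d=n-1$, $\alpha=\min(\beta,\frac13)$ and $\gamma=\frac{1-\alpha}2$. In view of Theorem \ref{example}, it remains to prove
\begin{equation}\label{goal}
\dim S\ge\beta+d(1-\gamma).
\end{equation}
For $\omega=(u,v)\in\R^d\times\R^d$ write $\pi_t\omega=u+tv$ and $\pi_\infty\omega=v$. We identify $\omega$ with the line $\{(t,\pi_t\omega):t\in\R\}$.

\begin{lem}\label{discrete}
There are $L\to\infty$, $\log L\le e\ll L$, and finitely valued random variables $\omega=(u,v)\in[0,1)^{2d}$ and $t\in[0,1)$, with the following properties for $0\le k\le L$.
\begin{enumerate}
\item[(a)] $H(\omega_k)\le dk+e$ and $H(v_k)\ge dk-e$.
\item[(b)] The function $\varphi(k)=H(t_k\mid\omega)$ satisfies $\varphi(k)\ge\beta k-e$. Given any value of $\omega$, the variable $t_k$ takes at most $2^{\varphi(k)+e}$ values, each with probability at most $2^{-\varphi(k)+e}$.
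\item[(c)] The point $p=(t,\pi_t\omega)$ satisfies $H(p_L)\le(\dim S+o(1))L$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a small $\eta>0$. After a countable decomposition of $\mathcal L$ and an affine change of coordinates, we have a family of lines in $[0,1)^{2d}$ with three properties. It meets at most $C2^{(d+\eta)k}$ dyadic cubes of side $2^{-k}$. Its slopes have positive outer measure. On each line, the $t\in[0,1)$ that give points of $S$ have $(\beta-\eta)$-dimensional Hausdorff content at least $1/C$.

Cover $S$ by very small dyadic cubes with $\sum(\text{side})^{\dim S+\eta}\le1$. By pigeonholing there is a large $L$ such that, for a set of slopes of outer measure $\gtrsim L^{-2}$, the cubes of side $2^{-L}$ cover a part of the line with content $\gtrsim L^{-2}$. Take one such line for each $2^{-L}$-cube of slopes that occurs, and let $\omega$ be uniform among them. By the discrete Frostman lemma we can choose $t$ so that $p$ lies in these cubes and $\PP(t_k=\cdot\mid\omega)\lesssim L^22^{-(\beta-\eta)k}$.

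Let $m=\lceil L^{2/3}\rceil$. Discard the pairs $(\omega,t)$ for which $t_L$ has conditional probability below $2^{-L-1}$. Classify the others by the integers $\lfloor-m^{-1}\log\PP(t_k\mid\omega)\rfloor$, where $k\le L$ runs over the multiples of $m$. There are $2^{o(m)}$ classes. Keep one of probability at least $2^{1-m}$, discard the lines on which its conditional probability is below $2^{-m}$, and condition on what is left. Then (a) and (b) hold with $e=O(\eta L+m)$, and $H(p_L)\le(\dim S+\eta)L$. Let $\eta\to0$.
\end{proof}

We next attach a local entropy to each linear image of $\omega$. A \emph{scale} is an integer sequence $r$ with $e\ll r\ll L$. Given countably many scales, there is one that is $\ll$ all of them. Let $b$ be uniform in $\{0,\dots,L-1\}$ and independent of everything else, and put $\xi=2^b\omega\bmod1$. \emph{Side information} means a random variable $T$ with $H(T)=o(L)$. By the chain rule it satisfies
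\begin{equation}\label{side}
I(T;\xi_r\mid b,\omega_b)\le rH(T)/L=o(r).
\end{equation}

\begin{defn}
A \emph{field} is a family of random subspaces, or of uniformly bounded random matrices, indexed by $b$, which is constant on each interval of a non-random partition of $[0,L)$ into $o(L/e)$ intervals.
\end{defn}

For example, $\pi_t$ is a field. If $R$ is a small enough scale, then all the values of a field $A$, rounded to precision $2^{-R}$, together form side information. Let $T$ be side information that includes them, and put $G=(b,\omega_b,T)$. For scales $r\le R$ define
\[
h_r(A)=\lim r^{-1}H((A\xi)_r\mid G).
\]
By \eqref{side} this does not depend on $T$. If $r\ll R$, then
\[
H((A\xi)_R\mid G)\ge\sum_{i<\lfloor R/r\rfloor}H((A\xi)_{(i+1)r}\mid\xi_{ir},G).
\]
The level $b+ir$ is almost uniform, and $A$ has the same value there as at $b$ with probability $1-o(1)$. Hence $h_r(A)\le h_R(A)$. It follows that $h(A)=\inf_rh_r(A)$ is attained at every sufficiently small scale.

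Write $h(A,B)$ for $h$ of the stacked matrix, and $h(A\mid B)=h(A,B)-h(B)$. These quantities obey the Shannon inequalities, and $h(A)\le\lim\E\operatorname{rank}A$. Also $h(A')\le h(A)$ if $A'=DA$ and $\log^+\|D\|=o(r)$ in probability for every scale $r$.

\begin{lem}\label{flat}
Let $A,B$ be fields, let $r\ll R$ be sufficiently small scales, and let $j$ be uniform in $[0,R)$. Then both
\[
H((A\xi)_{j+r}\mid(A\xi)_j,(B\xi)_R,G,j)\quad\text{and}\quad H((A\xi)_{j+r}\mid\xi_j,(B\xi)_R,G,j)
\]
equal $h(A\mid B)r+o(r)$. Moreover,
\begin{equation}\label{fine}
I(\xi_{j+r};(B\xi)_R\mid\xi_j,(B\xi)_{j+r},G,j)=o(r).
\end{equation}
\end{lem}

\begin{proof}
The first entropy telescopes to $\frac rRH((A\xi)_R\mid(B\xi)_R,G)+o(r)$, which has the stated value. For $A$ equal to the identity, this value is also that of $H(\xi_{j+r}\mid\xi_j,(B\xi)_{j+r},G,j)$, by the definition of $h$. This proves \eqref{fine}. By \eqref{fine} we may replace $(B\xi)_R$ by $(B\xi)_{j+r}$ in the second entropy, and then the definition applies again.
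\end{proof}

Call a pair of subspace fields $W_0\subseteq W_1\subseteq\R^d$ \emph{free} if the whole pair is conditionally independent of $t$ given $\omega$. Write $Q_W(u,v)=(P_Wu,P_Wv)$, and abbreviate $P_i=P_{W_i}$ and $Q_i=Q_{W_i}$. For nested fields let $[\Pi':\Pi]=\lim\E(\dim\Pi'-\dim\Pi)$. Given a free pair and a field $W_0\subseteq\Pi\subseteq W_1$, which may depend on $t$, put
\[
x(\Pi)=h(P_\Pi\pi_t\mid Q_1),\qquad k(\Pi)=h(P_\Pi\pi_\infty\mid Q_1,P_0\pi_t).
\]
For the configuration induced in $W_1/W_0$, these measure a slice and the set of directions through a point, both modulo $\Pi$. The next lemma is our only use of Theorem \ref{sp}.

\begin{lem}\label{gain}
Let $(W_0,W_1)$ be free, let $W_0\subseteq\Pi\subseteq\Pi'\subseteq W_1$ be fields, and let $\alpha\le\lambda<1$. Suppose that
\begin{equation}\label{closed}
x(\Pi)-x(\Pi'')\le\lambda[\Pi'':\Pi]\qquad\text{for all fields }\Pi\subseteq\Pi''\subseteq W_1.
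\end{equation}
Then $k(\Pi)-k(\Pi')\le(\lambda-\alpha)[\Pi':\Pi]$.
\end{lem}

\begin{proof}
Take a scale $R$ small enough for all the fields formed from $t,W_0,W_1,\Pi,\Pi'$ below. Let $T$ consist of the roundings of these five objects.

For a scale $R_1\ll R$, the function $y\mapsto\lim\varphi(\lfloor yR_1\rfloor)/R_1$ is Lipschitz on $[0,1]$, vanishes at $0$, and is at least $\beta$ at $1$. So it has derivative at least $\beta$ at some $y_0>0$. Put $a_0=\lfloor y_0R_1\rfloor$ and take a scale $w$ with $w/R_1\to0$ sufficiently slowly. Then
\begin{equation}\label{slope}
\varphi(a_0+a_2)-\varphi(a_0+a_1)\ge\beta(a_2-a_1)-o(w)\qquad(0\le a_1\le a_2\le w).
\end{equation}
For each $a<w$, sample $t^{(a)}$ afresh from the law of $t$ given $(\omega,t_{a_0+a})$. Put $s_a=2^{a_0}(t^{(a)}-t)$, with both times rounded to precision $2^{-R}$. Since the pair is free, $(\omega,W_0,W_1,t^{(a)})$ has the same law as $(\omega,W_0,W_1,t)$.

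Let $X=P_0\pi_t\xi$ and $Y=P_0\pi_\infty\xi$, and let $j$ be uniform in $[0,R)$. Define
\[
\bar F=(G,j,(Q_1\xi)_R,Y_j,X_{j+a_0}),\qquad\bar U=2^jY\bmod1,\qquad\bar Z=2^{j+a_0}X\bmod1,
\]
\[
F=(\bar F,(P_{\Pi'}\bar U)_w),\qquad U=P_\Pi\bar U,\qquad Z=P_\Pi\bar Z.
\]
All four vectors are rounded down to $2^{-w}\Z^d$. We check the hypotheses of Theorem \ref{sp}.

(i) Put $x=x(W_0)$, and note that $(T,a,t^{(a)}_R)$ is side information. Lemma \ref{flat} shows that $H(\bar Z\mid\bar F)$ and $H(\bar Z\mid\bar F,\bar U,a,s)$ both equal $xw+o(w)$. Next, $X^*=X+(t^{(a)}-t)Y$ is the position at time $t^{(a)}$. The variable $(\bar F,a,s)$ determines $X^*_{j+a_0}$, and $2^{j+a_0}X^*$ differs from $\bar Z+s\bar U$ by a known vector plus $O(2^{-w})$. By the equality of laws and Lemma \ref{flat},
\[
H((\bar Z+s\bar U)_w\mid\bar F,a,s)\le xw+o(w).
\]
So the first and third quantities in (i) are $o(w)$ for the barred variables. Adjoining $(\bar U,\bar Z)$ to $\bar F$ amounts to replacing $j$ by $j+w$. The second quantity therefore telescopes, and it is at most $\frac wRI(a,t^{(a)}_R;\xi_R\mid G)+o(w)=o(w)$ by \eqref{side}. By data processing the three bounds pass to $F,U,Z$.

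(ii) Let $\mathcal E$ be any event with $\lim\PP(\mathcal E)>0$. Fix an integer $M$ and write $i=a_0+a$. Conditional independence gives $I(t;t^{(a)}\mid\omega,t_i,\mathcal E)\le1/\PP(\mathcal E)$. By Fano's inequality,
\[
H(t_{i+M}\mid\omega,t_i,\mathcal E)\le M\,\PP(|2^as_a|\ge2^{-M}\mid\mathcal E)+O(1/\PP(\mathcal E)).
\]
Lemma \ref{discrete}(b) gives $H(t_i\mid\omega,\mathcal E)=\varphi(i)+O(e)$. Sum over an interval of $a$, use \eqref{slope}, and let $M\to\infty$. The density of $A_0$ in the interval then has mean at least $\beta$ on $\mathcal E$. As $\mathcal E$ is arbitrary, it is at least $\beta\ge\alpha$ almost surely.

(iii) Take any scale $\rho\ll w$. We may round $V$ so that it takes $2^{O(\rho)}$ values. By Lemma \ref{flat}, $H(Z_{c+\rho}\mid Z_c,F,V,c)\le x(\Pi)\rho+o(\rho)$. So it suffices to prove
\begin{equation}\label{need}
H((P_VZ)_{c+\rho}\mid Z_c,F,V,c)\ge(x(\Pi)-\lambda\,\E\dim V)\rho-o(\rho).
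\end{equation}
Let $\Pi''$ be the sum of $\Pi$ and the orthogonal projection of $V$ to $W_1$. Put $j'=j+a_0+c$. Up to $O(1)$, the left side of \eqref{need} is at least
\[
H((P_{\Pi''}\pi_t\xi)_{j'+\rho}\mid\xi_{j'},(Q_1\xi)_R,G,V,j,c).
\]
By the chain rule in $c$, the variable $V$ carries only $O(\rho^2/w)=o(\rho)$ information about $\xi_{j'+\rho}$, given the other conditions. Hence \eqref{fine} lets us replace $(Q_1\xi)_R$ by $(Q_1\xi)_{j'+\rho}$ at a cost $o(\rho)$.

Now fix $j$ and the residue of $b$ modulo $w$. The intervals $[b+j+a_0,b+j+a_0+w)$ tile $[0,L)$ up to a proportion $o(1)$. Use on each of them the subspace $\Pi''$ belonging to $b$. This defines a field, whose rounding to precision $2^{-\rho}$ is side information. It lies between $\Pi$ and $W_1$ outside a proportion $o(1)$ of levels, where we reset it to $\Pi$. The last entropy is then
\[
\rho\big(h_\rho(P_{\Pi''}\pi_t,Q_1)-h(Q_1)\big)+o(\rho)\ge\rho\,x(\Pi'')-o(\rho).
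\]
Apply \eqref{closed}, and average over $j$ and the residue, to get \eqref{need}.

(iv) Given $F$, the vector $U$ is within $O(2^{-w})$ of a translate of $\Pi'\cap\Pi^\perp$. Apply Lemma \ref{flat} with $A=P_\Pi\pi_\infty$ and $B=(Q_1,P_0\pi_t,P_{\Pi'}\pi_\infty)$. Since $(\xi_j,(B\xi)_R,G,j)$ determines $F$ whenever $j+a_0\le R$, we get (iv) with $\kappa=h(A\mid B)=k(\Pi)-k(\Pi')$.

The conclusion of Theorem \ref{sp} is now the claim.
\end{proof}

\begin{thm}\label{local}
We have $h(\pi_\infty)-h(\pi_t)\le\gamma d$.
\end{thm}

\begin{proof}
For a free pair define
\[
\Psi(W_0,W_1)=h(Q_1,P_0\pi_\infty)-h(Q_1,P_0\pi_t)-\gamma[W_1:W_0].
\]
We show that $\sup\Psi\le0$. The pair $(0,\R^d)$ then gives the theorem. Fix $\varepsilon>0$ and a free pair within $\varepsilon$ of the supremum.

We first claim that every field $W_0\subseteq\Pi\subseteq W_1$ satisfies
\begin{equation}\label{ends}
k(W_0)-k(\Pi)\le(1-\gamma)[\Pi:W_0]+\varepsilon,\qquad x(\Pi)\ge\gamma[W_1:\Pi]-\varepsilon.
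\end{equation}
Let $(t',W)$ be a conditionally independent copy of $(t,\Pi)$ given $(\omega,W_0,W_1)$. Then $(W,W_1)$ and $(W_0,W)$ are free. By Lemma \ref{discrete}(b), for every scale $r$ we have $|t-t'|\ge2^{-o(r)}$ in probability. So, as far as $h$ is concerned, the positions at times $t$ and $t'$ determine the line. This gives
\[
h(P_0\pi_t\mid Q_1,P_W\pi_t)\ge h(P_0\pi_t\mid Q_W,P_0\pi_{t'})=h(Q_0\mid Q_W,P_0\pi_{t'})=k(W_0)-k(\Pi).
\]
Since $h(P_0\pi_\infty\mid Q_1,P_W\pi_\infty)\le[\Pi:W_0]$, we obtain
\[
\varepsilon\ge\Psi(W,W_1)-\Psi(W_0,W_1)\ge k(W_0)-k(\Pi)-(1-\gamma)[\Pi:W_0].
\]
In the same way $h(Q_W\mid Q_1,P_0\pi_t)\le h(P_W\pi_{t'}\mid Q_1)=x(\Pi)$. Replacing $Q_1$ by $Q_W$ does not decrease the first term of $\Psi$, so
\[
\varepsilon\ge\Psi(W_0,W)-\Psi(W_0,W_1)\ge-x(\Pi)+\gamma[W_1:\Pi].
\]
This proves \eqref{ends}. Because $\alpha\le\frac13$, we have $\gamma\ge\alpha$, and \eqref{ends} holds with $\alpha$ in place of $\gamma$.

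Choose $1=\lambda_0>\lambda_1>\dots>\lambda_N=\alpha$ with gaps at most $\varepsilon$. Put $\Pi_0=W_0$ and $\Pi_{N+1}=W_1$. For $1\le i\le N$ let $\Pi_i$ minimize $x(\Pi)+\lambda_i[\Pi:W_0]$ among the fields $\Pi_{i-1}\subseteq\Pi\subseteq W_1$. To see that the minimum is attained, take a minimizing sequence and a scale $r$ small enough for all its members, diagonalize, and use $h\le h_r$.

Write $m_i=[\Pi_i:\Pi_{i-1}]$, $x_i=x(\Pi_{i-1})-x(\Pi_i)$ and $k_i=k(\Pi_{i-1})-k(\Pi_i)$. Minimality and \eqref{ends} give
\[
x_i\ge\lambda_im_i\quad(1\le i\le N),\qquad x_{N+1}\ge\alpha m_{N+1}-\varepsilon.
\]
Minimality also shows that $\Pi_i$ satisfies \eqref{closed} with $\lambda=\lambda_i$. So \eqref{ends} and Lemma \ref{gain} give
\[
k_1\le(\lambda_0-\alpha)m_1+\varepsilon,\qquad k_i\le(\lambda_{i-1}-\alpha)m_i\quad(2\le i\le N+1).
\]
Put $x=x(W_0)$, $k=k(W_0)$ and $m=[W_1:W_0]$. Summing over $i$, we get $x-k\ge\alpha m-(d+2)\varepsilon$. Finally, $h(P_0\pi_\infty\mid Q_1)$ is at most $m$ and at most $x+k$. Hence
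\[
\Psi(W_0,W_1)\le\frac{m+x+k}2-x-\frac{1-\alpha}2m\le\frac{d+2}2\varepsilon.
\]
Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{discrete}(a), $H(v_{i+r}\mid\omega_i)\ge H(v_{i+r})-H(\omega_i)\ge dr-2e$ whenever $i+r\le L$. Thus $h(\pi_\infty)=d$, and Theorem \ref{local} gives $h(\pi_t)\ge d(1-\gamma)$.

Let $r$ be a small scale, let $i+r\le L$, and put $\xi^i=2^i\omega\bmod1$. The variable $(\pi_t\xi^i)_r$ is determined by $(\omega_i,p_L)$, and also by $(\omega_{i+r},t_r)$. Therefore
\[
I(\omega_{i+r};p_L\mid\omega_i)\ge H((\pi_t\xi^i)_r\mid\omega_i,t_r)-O(1).
\]
Summing over $i$ and dividing by $r$, we get $I(\omega;p_L)\ge h(\pi_t)L-o(L)$. Hence
\[
H(p_L)=H(p_L\mid\omega)+I(\omega;p_L)\ge\big(\beta+d(1-\gamma)-o(1)\big)L.
\]
Together with Lemma \ref{discrete}(c) this proves \eqref{goal}.
\end{proof}

\begin{rem}
Each of the two restrictions in Theorem \ref{main} is used once. Stickiness gives $h(\pi_\infty)=d$, and Theorem \ref{local} does not need it. The condition $\beta\le\frac13$ is the inequality $\gamma\ge\alpha$ after \eqref{ends}. Those estimates use only two points on each line. To reach $\beta=\frac12$ by this method, one would have to exploit how the subspaces $\Pi_i$ turn as the point moves along the line.
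\end{rem}

\end{document}
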